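\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}{\operatorname{ang}}
\newcommand{\osc}{\operatorname{osc}}

\title{The distance exponent for first passage percolation on the exponential of two-dimensional branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex $z$ of an $N\times N$ box the weight $e^{\gamma\mathcal R^N_z}$, where $\mathcal R^N$ is the Gaussian branching random walk. We prove that for every $\gamma>0$ the distance between the left and right sides is $N^{\chi(\gamma)+o(1)}$, in probability and in mean, with $\chi(\gamma)<1$. We also prove that $1-\chi(\gamma)\sim\gamma/\sqrt{8\log 2\,\log(1/\gamma)}$ as $\gamma\to0$. Ding and Goswami had obtained the upper bound $O(N^{1-\gamma^2/10})$ for small $\gamma$.
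\end{abstract}

\section{Introduction}
Let $N=2^n$ and $V_N=\{0,\dots,N-1\}^2$. A \emph{$k$-box} is a square of side $2^k$ in the dyadic partition of the plane, and $B_k(z)$ is the $k$-box containing $z$. Attach independent standard Gaussian variables $a_B$ to all these boxes. The branching random walk (BRW) on $V_N$ and its left-right distance with parameter $\gamma>0$ are
\[
\mathcal R^N_z=\sum_{k=0}^{n-1}a_{B_k(z)},\qquad D_{\gamma,LR}(V_N)=\min_\pi\sum_{z\in\pi}e^{\gamma\mathcal R^N_z},
\]
where $\pi$ runs over the nearest-neighbor paths in $V_N$ from its left side to its right side. Ding and Goswami \cite{DG17} proved that $\E D_{\gamma,LR}(V_N)=O(N^{1-\gamma^2/10})$ when $\gamma$ is small. Our first theorem gives a polynomial gain for all $\gamma$. The second determines its size for small $\gamma$, including the constant.

\begin{theorem}\label{thm:all}
For every $\gamma>0$ there is $\chi(\gamma)\in[0,1)$ such that, as $N\to\infty$,
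\[
\frac{\log\E D_{\gamma,LR}(V_N)}{\log N}\to\chi(\gamma)\qquad\text{and}\qquad\frac{\log D_{\gamma,LR}(V_N)}{\log N}\to\chi(\gamma)\ \text{ in probability.}
\]
\end{theorem}

\begin{theorem}\label{thm:small}
As $\gamma\to0$,
\[
1-\chi(\gamma)=(1+o(1))\,\frac{\gamma}{\sqrt{8\log 2\,\log(1/\gamma)}}\,.
\]
\end{theorem}

\begin{remark}
We do not compute $\chi(\gamma)$ at any fixed $\gamma>0$, and we do not decide whether it stays positive for large $\gamma$.
\end{remark}

\subsection{Background and related work}
The BRW is a hierarchical model for the planar Gaussian free field (GFF), and the problem above was posed in \cite{DG17} as a model for Liouville first passage percolation. We know of no later improvement for the BRW itself. For the GFF, Ding and Goswami \cite{DG19} showed that the exponent is at most $1-c\gamma^{4/3}/\log(1/\gamma)$ for small $\gamma$. That exponent is known to exist \cite{DGw20,DGw23}, and further bounds on it appear in \cite{GP19,CC26}. Such results do not transfer automatically, because the exponent is not universal among log-correlated fields \cite{DZ18}. In particular, the nearly linear order in Theorem~\ref{thm:small} comes from the jumps of the BRW across dyadic lines, and we make no claim about the GFF. A directed last passage problem for the BRW is studied in \cite{GGN}.

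Several of our tools have precedents. Switching between two adjacent layers according to the Gaussian variables is the idea of \cite{DG17}. Duality between a field and its negative was used for effective resistances in \cite{BDG20}; we apply it through a discrete form of the length-area inequality of Besicovitch \cite{Bes52}. Light circuits that shield a region from geodesics were used for the GFF in \cite{FG,CC26}. Section~\ref{sec:corners} follows the pattern of the bootstrap in \cite{DGw21}, where two discretizations are compared through good annuli at smaller scales. For the GFF the last two arguments rest on tightness results that are not available here. We replace them by an estimate of Russo--Seymour--Welsh (RSW) type. We prove it directly, since the general theorem of \cite{KST23} concerns connectivity in translation invariant models.

\subsection{Outline of the proofs}
The length-area inequality bounds the product of a horizontal distance for $e^{-\gamma\mathcal R}$ and a vertical distance for $e^{\gamma\mathcal R}$ by $N^2$, for any $\gamma$. In Section~\ref{sec:gain} we prove an RSW estimate at a positive fraction of scales. It produces shielded regions that can be left out of the area, which turns $N^2$ into $N^{2-2\delta}$. Planar duality forces us to allow diagonal steps in this argument. Section~\ref{sec:corners} removes them and proves Theorem~\ref{thm:all}.

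For Theorem~\ref{thm:small}, think of a path running along a horizontal dyadic line. As finer scales are revealed, the fields on the two sides evolve as independent random walks. After $\tau$ scales we choose the lower side and move to a dyadic line very close by. The move is affordable if the new line is $m\approx\log_2(1/\gamma)$ scales finer. Stopping when the two walks differ by $u$ gains $u/2$ in about $m+u^2/2$ scales, and the best ratio is $1/\sqrt{8m}$. Section~\ref{sec:upper} carries out this construction. Section~\ref{sec:lower} shows that no path does better, by means of a potential function for the same stopping problem.

\medskip
\noindent{\bf Notation convention.} We identify $z\in\Z^2$ with the \emph{cell} $z+[0,1)^2$. Paths are self-avoiding and are drawn as polygonal lines through the centers of their cells. A \emph{$*$-path} may also take diagonal steps. For a box $B$, $3B$ is the concentric square with three times the side, and similarly for $5B$ and $7B$. On the whole plane we set $\phi_{\ell,n}(z)=\sum_{\ell\le k<n}a_{B_k(z)}$ and $\phi_n=\phi_{0,n}$. The \emph{$\phi$-weight} of a set of cells is the sum of $e^{\gamma\phi}$ over it. In Sections~\ref{sec:prelim}--\ref{sec:corners}, $\gamma$ is fixed and the positive constants $c,C$ may depend on it.

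\section{Preliminaries}\label{sec:prelim}
\subsection{Standard tools}
If $F$ is a $\lambda$-Lipschitz function of independent standard Gaussians and $\mu$ is its mean or median, then $\P(|F-\mu|>u)\le2e^{-u^2/2\lambda^2}$; see \cite{Led01}. The logarithm of the least $\phi_n$-weight in a given family of paths is $\gamma\sqrt n$-Lipschitz. We also use Harris's inequality, which says that decreasing events of independent variables are positively correlated. Finally, we use planar duality: a set of cells in a rectangle meets every left-right path if and only if it contains a top-bottom $*$-path. See \cite{Kes82} for both.

Let $V_N^2=[0,2N)\times[0,N)$, and let $\mathcal E_n$ be the event that
\begin{equation}\label{eq:En}
|\phi_{\ell,\ell'}(z)|\le4\sqrt{n(\ell'-\ell)}\qquad\text{for all }z\in V^2_N\text{ and }0\le\ell<\ell'\le n.
\end{equation}
A union bound gives $\P(\mathcal E_n^c)\le e^{-6n}$ for large $n$.

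\subsection{Networks and long crossings}
Write $D_n=D_{\gamma,LR}(V_N)$, and let $H_n\ge D_n$ be the least $\phi_n$-weight of a left-right path in $V_N^2$. Define $D_n^*$ and $H_n^*$ in the same way with $*$-paths. Let $h_n=\E H_n$, and let $M_n$ be the median of $H_n$.

A \emph{domino} is a union of two $k$-boxes with a common side. Let $\mathcal F$ be a family of $k$-boxes connected through common sides. Its \emph{network} consists of the lightest horizontal and vertical crossings of each box of $\mathcal F$ and the lightest lengthwise crossing of each domino in $\mathcal F$, all for the field $\phi_k$. The network is connected, because a domino crossing meets the transversal crossings of its two boxes. It has at most $4|\mathcal F|$ crossings, and the $\phi_k$-weight of each is stochastically dominated by $H_k$. If $\mathcal F$ is the boundary layer of a square, the network contains a closed curve around the interior. The same holds for \emph{$*$-networks}, built from $*$-paths, with $H_k^*$ in place of $H_k$.

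\begin{lemma}\label{lem:chi}
We have $\P(D_n\ge1)\ge1/2$. The limit $\chi=\lim_n n^{-1}\log_2h_n$ exists and satisfies
\begin{equation}\label{eq:fekete}
0\le\chi\le n^{-1}\log_2(4h_n)\qquad\text{for all }n\ge1.
\end{equation}
Moreover $M_n=2^{\chi n+o(n)}$, and hence $n^{-1}\log_2H_n\to\chi$ in probability.
\end{lemma}
\begin{proof}
Let $p$ be the probability that $\{\phi_n<0\}$ contains a left-right path of $V_N$. By duality and symmetry, $1-p\ge p$. Thus $\P(D_n\ge1)\ge1/2$, and $M_n\ge1$.

On $n'$-boxes, the field $\phi_{n',n+n'}$ is a copy of $\phi_n$ independent of $\phi_{n'}$. Take the lightest crossing by $n'$-boxes for this field, and then the network of its boxes. Each box lies in at most two dominoes, so $h_{n+n'}\le4h_nh_{n'}$. Fekete's lemma gives the limit and \eqref{eq:fekete}.

Clearly $M_n\le2h_n$. For the converse put $j=\lceil\sqrt n\rceil$, and split $V^2_{2^{n+j}}$ into $2^j$ rows of $n$-boxes. The network of a row has at most $2^{j+3}$ crossings. By concentration, with probability at least $1/2$ they all have $\phi_n$-weight at most $M_ne^{n^{5/6}}$. The rows are independent, so outside an event of probability $2^{-2^j}$,
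\[
H_{n+j}\le2^{j+3}M_ne^{n^{5/6}}\max e^{\gamma\phi_{n,n+j}}.
\]
The maximum has mean at most $2\cdot4^je^{\gamma^2j/2}$. A straight path shows that $\E H_{n+j}^2\le e^{Cn}$, so the exceptional event contributes $o(1)$ to the mean. Hence $h_{n+j}\le e^{o(n)}M_n$. The last assertion follows by concentration.
\end{proof}

\subsection{Escapes}
An \emph{escape} from an $n$-box $B$ is a $*$-path in $3B$ from $B$ to the outermost layer of cells of $3B$. Any $*$-path that visits both $B$ and the complement of $3B$ contains one. Let $X(B)$ be the least $\phi_n$-weight of an escape from $B$. Put $p_0=10^{-10}$ and $q_n=\sup\{t:\P(X(B)<t)\le p_0\}$, so that
\[
\P(X(B)<q_n)\le p_0\le\P(X(B)\le q_n).
\]
A left-right $*$-path of $V_N$ contains an escape from one of the four $(n-2)$-boxes on the left side. Therefore
\begin{equation}\label{eq:Dq}
\P(D_n^*\ge c\,q_{n-2})\ge0.9.
\end{equation}

\section{A polynomial gain for escapes}\label{sec:gain}
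This section proves the following bound.
\begin{proposition}\label{prop:gain}
There is $\delta=\delta(\gamma)>0$ such that $q_n\le C2^{(1-\delta)n}$ for all $n$.
\end{proposition}

\subsection{Regular scales}
Fix a large integer $k=k(\gamma)$ and put $K=2^k$. Call $n\ge k$ \emph{regular} if $q_n\le K^{3/2}q_{n-k}$. At a regular scale, a light escape cannot fill much of the area.

\begin{lemma}\label{lem:regular}
Let $k$ be large enough, $n\ge k$ and $m=n-k$, and let $B$ be an $n$-box.
\begin{enumerate}[(a)]
\item We have $q_n\ge e^{-10\gamma k}q_m$.
\item If $n$ is regular, then with probability at least $p_0/2$ some escape from $B$ has $\phi_m$-weight at most $e^{10\gamma k}q_n$ and visits at most $K^2/8$ of the $m$-boxes.
\end{enumerate}
\end{lemma}
\begin{proof}
All estimates below are uniform in $n$. With probability at least $1-p_0/4$ we have $|\phi_{m,n}|\le10k$ on $3B$. An escape from $B$ contains an escape from each $m$-box that it visits.

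(a) The visited boxes include a $*$-path of $K$ boxes starting in $B$. There are at most $K^28^K$ such paths. Each contains at least $K/9$ boxes $b$ with disjoint $3b$, and for these the variables $X(b)$ are independent. Since $K^28^Kp_0^{K/9}\le p_0/4$ for large $k$, with probability at least $1-p_0/4$ every escape visits some $b$ with $X(b)\ge q_m$. Hence $\P(X(B)<e^{-10\gamma k}q_m)\le p_0/2$.

(b) Call an $m$-box $b\subset3B$ bad if $X(b)<q_m$ or $\min_{3b}\phi_{m,n}<-k^{2/3}$. The events of the first kind have finite range of dependence and probability at most $p_0$. Those of the second kind have probability tending to zero with $k$. By the Chebyshev and Markov inequalities, with probability at least $1-p_0/4$ at most $K^2/16$ boxes are bad. In that case an escape visiting more than $K^2/8$ boxes has $\phi_n$-weight at least
\[
\tfrac19\cdot\tfrac{K^2}{16}\,e^{-\gamma k^{2/3}}q_m>K^{3/2}q_m\ge q_n.
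\]
Intersect these two events with $\{X(B)\le q_n\}$.
\end{proof}

\subsection{From escapes to long crossings}
\begin{lemma}\label{lem:rsw}
There is an absolute integer $s_0\ge2$ such that $\P(H^*_{n+s_0}\le Cq_n)\ge c$ for all regular $n$.
\end{lemma}
\begin{proof}
Let $m=n-k$ and $B=V_{2^n}$. Rescale so that $m$-boxes are unit squares, and let $\mathbb L$ be the set of their centers. Let $\mathsf R$ be the rotation by $\pi/2$ about the origin and $\mathsf T_v$ the translation by $v\in\Z^2$. The group generated by these maps preserves the law of $\phi_m$.

\smallskip
\noindent\emph{Step 1: types.} For an escape from $B$, let $T\subset\mathbb L$ be the set of centers of the boxes it visits, and let $x,y$ be the centers of its first and last box. Extend the escape by two straight segments to a curve $\alpha$ from $x$ to $y$. For $p\in\mathbb L\setminus T$, let $\ang(\alpha,p)$ be the total change of the argument of $\alpha-p$. The \emph{type} of the escape consists of $x$, $y$, $T$ and all these angles modulo $4\pi$.

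The endpoints determine each angle modulo $2\pi$, and they determine it exactly when $p\notin3B$. So the number of types is bounded in terms of $k$. By Lemma~\ref{lem:regular}(b), there is a type with $|T|\le K^2/8$ such that, with probability at least $c$, some escape of this type has $\phi_m$-weight at most $Cq_n$. Fix this type.

For $g$ in the group, a \emph{$g$-copy} is the image under $g$ of an escape of this type. Call $g$ and $g'$ \emph{linked} if every $g$-copy intersects every $g'$-copy as a polygonal line. The union of two such copies is $*$-connected. Linking is preserved under multiplication on the left.

\smallskip
\noindent\emph{Step 2: the identity is linked to $\mathsf T_v\mathsf R$ for two different $v$.} Let $\alpha,\beta$ be curves on $[0,1]$, neither passing through an endpoint of the other. Let $\omega(\alpha,\beta)$ be the winding number about $0$ of $(s,t)\mapsto\alpha(s)-\beta(t)$ along $\partial[0,1]^2$. It vanishes when the curves are disjoint, it is additive under concatenation, and
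\begin{equation}\label{eq:wind}
2\pi\,\omega(\alpha,\beta)=\ang(\alpha,\beta(0))-\ang(\alpha,\beta(1))+\ang(\beta,\alpha(1))-\ang(\beta,\alpha(0)).
\end{equation}
Now let $\alpha$ and $\mathsf R^{-1}\beta$ be extended escapes of our type. Call $v\in\Z^2$ admissible if $x,y\notin\mathsf RT+v$ and $\mathsf Rx+v,\mathsf Ry+v\notin T$. For admissible $v$, \eqref{eq:wind} shows that the parity of $\omega(\alpha,\beta+v)$ depends only on the type and on $v$. Also, each added segment lies in the interior of a box that the other curve does not enter. So if the parity is odd, the identity is linked to $\mathsf T_v\mathsf R$.

At most $4|T|\le K^2/2$ vectors are inadmissible. Put $u=y-x$. The lattice $\Z u+\Z\mathsf Ru$ has index $|u|^2\ge K^2$ in $\Z^2$, so at least two of its cosets contain only admissible vectors. For $v$ in such a coset, additivity gives
\[
\sum_{|i|,|j|\le J}\omega(\alpha,\beta+v+j\mathsf Ru-iu)=\omega(\bar\alpha,\bar\beta),
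\]
where $\bar\alpha$ concatenates the curves $\alpha+iu$ and $\bar\beta$ concatenates the curves $\beta+v+j\mathsf Ru$. For large $J$ these two curves stay within a bounded distance of two long perpendicular segments that cross near their midpoints. The linear homotopy to those segments shows that $\omega(\bar\alpha,\bar\beta)=\pm1$. So some term of the sum is odd. The two cosets give distinct vectors $v_1,v_2$ as claimed. Both have length at most an absolute multiple of $K$, since the corresponding copies intersect.

\smallskip
\noindent\emph{Step 3: gluing.} Put $e=v_1-v_2\ne0$. For each $a\in\Z^2$, both $\mathsf T_a$ and $\mathsf T_{a+e}$ are linked to $\mathsf T_{a+v_1}\mathsf R$. Multiplying by $\mathsf R$, we see that $\mathsf T_b\mathsf R$ and $\mathsf T_{b+\mathsf Re}\mathsf R$ are joined by two links for each $b\in\Z^2$. Taking $b=a+v_1$, we join $\mathsf T_a$ to $\mathsf T_{a+\mathsf Re}$ by four links. All copies in these chains lie within an absolute multiple of $K$ from $a$.

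Follow the horizontal midline of $V^2_{2^{n+s_0}}$, prolonged at both ends, by a nearest-neighbor path of the lattice $\Z e+\Z\mathsf Re$. For a large absolute $s_0$, this gives at most $C$ group elements $g$ such that any choice of one $g$-copy for each contains a left-right $*$-path of the rectangle. By Harris's inequality, with probability at least $c$ each of these $g$ has a copy of $\phi_m$-weight at most $Cq_n$. Independently, $\phi_{m,n+s_0}\le0$ on the rectangle with probability at least $c$.
\end{proof}

From now on we also require $k\ge s_0+3$.

\subsection{Length, area and holes}
\begin{lemma}\label{lem:area}
Let $f>0$ and $g\ge0$ be functions on $V_N$. Let $D(f)$ be the least sum of $f$ along a left-right path, and $D^*(g)$ the least sum of $g$ along a top-bottom $*$-path. Then $D(f)D^*(g)\le\sum_zf(z)g(z)$.
\end{lemma}
\begin{proof}
Let $u(z)$ be the least sum of $f$ along a path from the left side to $z$. For $0<t\le D(f)$ put $S_t=\{z:u(z)-f(z)<t\le u(z)\}$. On any left-right path, the first cell with $u\ge t$ belongs to $S_t$. By duality $S_t$ contains a top-bottom $*$-path, so $\sum_{z\in S_t}g(z)\ge D^*(g)$. Integrate over $t$.
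\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Apply Lemma~\ref{lem:area} with $f=e^{-\gamma\phi_n}$ and $g=e^{\gamma\phi_n}$. By \eqref{eq:Dq} and symmetry,
\begin{equation}\label{eq:both}
\P\big(D(f)D^*(g)\ge c\,q_{n-2}^2\big)\ge0.8,
\end{equation}
and so $q_n\le C2^n$. If $G$ of the scales $k,2k,\dots,Ik$ are regular, Lemma~\ref{lem:regular}(a) gives
\[
\tfrac32k(I-G)-CkG\le\log_2(q_{Ik}/q_0)\le Ik+C.
\]
Hence, for large $n$, there are regular multiples $n_1<\dots<n_G\le n-k$ of $k$ with $G\ge cn$.

\smallskip
\noindent\emph{Holes.} Let $\Omega$ be an $(n_i+s_0+3)$-box, viewed as an $8\times8$ array of $(n_i+s_0)$-boxes. Let $\mathcal C$ be the $*$-network of the boundary layer of the central $6\times6$ array. The \emph{core} of $\Omega$ is the $n_i$-box $B$ whose lower left corner is the center of $\Omega$. Then $\mathcal C$ surrounds $7B$ without touching it. The \emph{guards} are the sixteen $n_i$-boxes in $5B\setminus3B$, and their escapes lie in $7B\setminus B$. Call $B$ a \emph{hole of scale $i$} if the $\phi_n$-weight of $\mathcal C$ is at most that of every escape from a guard. This event depends only on the $a_b$ with $b\subsetneq\Omega$ and $b\not\subset B$.

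The core is a hole with probability at least $c$. Indeed, Lemma~\ref{lem:rsw} and Harris's inequality show that $\mathcal C$ has $\phi_{n_i+s_0}$-weight at most $Cq_{n_i}$ with probability at least $c$. Independently, all guards satisfy $X\ge q_{n_i}$ with probability at least $1-16p_0$. Boundedly many further variables enter the comparison, and they are independent of both events. It suffices that those of the $n_i$-boxes in $7B\setminus B$ exceed a large constant and that the others lie in $[-1,1]$.

Let $z$ be uniform in $V_N$. The events that $z$ lies in a core of scale $i$ involve disjoint sets of binary digits of $z$, and each has probability $4^{-s_0-3}$. Given $z$, the events that these cores are holes involve disjoint sets of Gaussians. So the expected number of cells of $V_N$ lying in no hole is at most $4^n(1-c)^G$.

\smallskip
\noindent\emph{Holes do not shorten crossings.} Let $g_i$ be $g$ set to zero on all holes of scale at least $i$, so that $g_{G+1}=g$. We claim that $D^*(g_{i+1})\le D^*(g_i)$. Suppose that a top-bottom $*$-path visits a hole $B\subset\Omega$ of scale $i$ that is not inside a larger hole. Then $g_i=g$ on $\Omega\setminus B$. Consider the first and last cells of the path that lie in $\mathcal C$ or are $*$-adjacent to it. The part strictly between them contains all visits to $B$ and an escape from a guard. Replacing this part by a $*$-path in $\mathcal C$ does not increase the sum of $g_i$. After doing this for each such $B$, we have $g_i=g_{i+1}$ along the path. This proves the claim.

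Thus $D(f)D^*(g)\le D(f)D^*(g_1)$, which by Lemma~\ref{lem:area} is at most the number of cells in no hole. Markov's inequality and \eqref{eq:both} give $q_{n-2}^2\le C4^n(1-c)^G$.
\end{proof}

\section{Removing diagonal steps}\label{sec:corners}
Put $\chi_*=\liminf_nn^{-1}\log_2q_n$ and $\kappa=\chi-\chi_*$. By Lemma~\ref{lem:regular}(a), \eqref{eq:Dq} and Proposition~\ref{prop:gain},
\[
-\infty<\chi_*\le\min(\chi,1-\delta).
\]

\begin{proposition}\label{prop:corners}
For each $\ep\in(0,1)$, with probability tending to one,
\[
H_n\le2^{(1-\ep)\kappa n+o(n)}H_n^*+2^{C\sqrt\ep\,n},
\]
where $C$ does not depend on $\ep$.
\end{proposition}
\begin{proof}
We work on $\mathcal E_n$. Write $w$ for $\phi_n$-weight, and $d(z,z')$ for the least weight of a nearest-neighbor path from $z$ to $z'$ in $V_N^2$. Let $P$ be a $*$-path attaining $H_n^*$. Each diagonal step $(z,z')$ of $P$ passes through a point $v\in\Z^2$, which we call a \emph{corner}. By minimality, no corner is used twice. With $g(v)=d(z,z')$ we have
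\[
H_n\le H_n^*+\sum_vg(v).
\]
The \emph{order} of $v$ is the largest $j$ with $v\in2^j\Z^2$.

At most $2\cdot4^{\ep n}$ interior lattice points have order above $(1-\ep)n$. With probability tending to one, $\phi_n\le4\sqrt\ep\,n$ on all cells touching them. So these corners contribute at most $2^{C\sqrt\ep\,n}$.

Let $v$ have order $j\le(1-\ep)n$. Exchanging the axes if necessary, assume that its second coordinate is not divisible by $2^{j+1}$. Then $e^{\gamma\phi_{j+1,n}}$ is constant on the left half and on the right half of $v+[-2^j,2^j)^2$. Call its two values $W_-\le W_+$, and call the halves \emph{light} and \emph{heavy} accordingly. Put $t=\lceil\sqrt n\rceil$. If $j\le2t$, we pass through the cell at $v$ that is in the same half as $z$. By \eqref{eq:En},
\begin{equation}\label{eq:low}
g(v)\le e^{o(n)}\big(w(z)+w(z')\big).
\end{equation}
Assume now that $j>2t$. Put $\ell=j-2t$ and $U_v=v+[-2^{j-t},2^{j-t})^2$. By \eqref{eq:En}, $|\phi_{\ell,j+1}|=o(n)$. All terms $o(n)$ below are uniform in $v$.

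\smallskip
\noindent\emph{Loops around $v$.} For $1\le i\le n$, the $i$th \emph{ring} is the boundary layer of $\ell$-boxes of the square $v+[-(3i+1)2^\ell,(3i+1)2^\ell)^2$. The rings, thickened by one box, are disjoint and lie in $U_v$. Four boxes of a ring touch the vertical line through $v$. We replace each of them by an arm that tapers towards the line. For a box $y+[0,2^\ell)^2$ to the right of the line, the arm consists of the \emph{gate} $y+[0,1)^2$ and, for each $0\le h<\ell$, the family of three $h$-boxes forming
\[
y+[2^h,4\cdot2^h)\times[0,2^h).
\]
Arms on the left are the mirror images. The remaining boxes of the ring form one family of $\ell$-boxes on each side.

Let $\Lambda$ be the union of the four gates and the networks of all these families. Networks at consecutive levels meet, because the last two $h$-boxes of a family span an $(h+1)$-box of the next one. So the part of $\Lambda$ in each half is connected, and $\Lambda$ contains a nearest-neighbor circuit around $v$. Note that for every box $b$ of these families, $3b$ lies in one half.

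Call the ring \emph{good} if the following hold for all $h\le\ell$:
\begin{itemize}
\item each crossing in a network of $h$-boxes has $\phi_h$-weight at most $M_he^{n^{2/3}}$;
\item each $h$-box $b$ of the families or of the original ring satisfies $X(b)\ge q_he^{-n^{2/3}}$ and $|\phi_{h,\ell}|\le n^{2/3}$ on $3b$.
\end{itemize}
These are $O(n)$ conditions. By concentration, a ring is good with probability at least $0.99$ for large $n$, independently of the other rings around $v$. So with probability at least $1-2\cdot4^n100^{-n}$, every lattice point of order between $2t$ and $(1-\ep)n$ has a good ring. Assume this and use such a ring. Uniformly in $h\le n$, we have $M_h\le2^{\chi h+o(n)}$ and $q_h\ge2^{\chi_*h-o(n)}$.

\smallskip
\noindent\emph{The cost of a detour.} Let $P_v$ be the maximal subpath of $P$ in $U_v$ containing the step at $v$. It meets $\Lambda$ at a cell $z_-$ before that step and at a cell $z_+$ after it. It contains an escape from every box of the construction that it visits. Since it visits an $\ell$-box of the original ring,
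\[
w(P_v)\ge W_-2^{\chi_*\ell-o(n)}.
\]
The light part of $\Lambda$ has weight at most $W_-2^{\chi\ell+o(n)}$, as $\chi\ge0$. This is at most $2^{\kappa j+o(n)}w(P_v)$.

If $z_\pm$ is a heavy gate, it is adjacent to the light part. If it lies in a heavy network of $h$-boxes, then the escape from its box gives $w(P_v)\ge W_+2^{\chi_*h-o(n)}$. The heavy gates and the heavy networks of levels at most $h$ join it to the light part, and their total weight is at most $W_+2^{\chi h+o(n)}$. In every case, $d(z_-,z_+)\le2^{\kappa j+o(n)}w(P_v)$.

We go from $z$ to $z_-$, and from $z_+$ to $z'$, along $P_v$, replacing the other diagonal steps on the way. With $A=2^{(1-\ep)\kappa n+o(n)}$, this gives
\begin{equation}\label{eq:rec}
g(v)\le A\,w(P\cap U_v)+\sum_{v'}g(v'),
\end{equation}
where $v'\ne v$ runs over the corners used by $P_v$. Each such $v'$ has order at most $j-t$.

\smallskip
\noindent\emph{Summation.} Let $S_j$ be the sum of $g$ over the corners of order at most $j$. The squares $U_v$ of a given order are disjoint. So \eqref{eq:low} and \eqref{eq:rec} give
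\[
S_{2t}\le AH_n^*,\qquad S_j\le n(AH_n^*+S_{j-t})\quad\text{for }2t<j\le(1-\ep)n.
\]
Iterating, $S_j\le(2n)^{\sqrt n+1}AH_n^*$, and the prefactor is $e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:chi} gives $\E D_n\le2^{\chi n+o(n)}$. By concentration, it suffices to show that $\chi<1$ and that $D_n\ge2^{\chi n-o(n)}$ with probability at least $1/2$. If $\chi=0$, this is contained in Lemma~\ref{lem:chi}.

Let $\chi>0$. Choose $\ep$ with $C\sqrt\ep<\chi$ in Proposition~\ref{prop:corners}, and put $\beta=\chi_*+\ep\kappa$. Then $H_n^*\ge2^{\beta n-o(n)}$ with probability tending to one. By Lemma~\ref{lem:rsw}, $q_n\ge2^{\beta n-o(n)}$ along regular $n$. For general $n$, let $n'$ be the first of $n,n-k,n-2k,\dots$ that is regular or smaller than $k$. Then
\[
q_n\ge2^{3(n-n')/2}q_{n'}\ge2^{\min(\beta,3/2)n-o(n)}.
\]
Thus $\chi_*\ge\min(\beta,3/2)$. Since $\chi_*<1$, this forces $\kappa=0$. So $\chi=\chi_*\le1-\delta$, and \eqref{eq:Dq} gives the lower bound on $D_n\ge D_n^*$.
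\end{proof}

\section{Light crossings for small $\gamma$}\label{sec:upper}
We prove the inequality ``$\ge$'' in Theorem~\ref{thm:small}. By \eqref{eq:fekete}, one well-chosen scale is enough. Fix $A>0$ and put
\[
m=\big\lceil\log_2(1/\gamma)+(\log_2(1/\gamma))^{2/3}\big\rceil,\qquad\rho=(8m)^{-1/2},\qquad n=\lceil A/(\gamma\rho)\rceil.
\]
In this section, asymptotic notation refers to $\gamma\to0$ with $A$ fixed.

\begin{proposition}\label{prop:upper}
We have $h_n\le2N(e^{-A}+o(1))$.
\end{proposition}
Given this, \eqref{eq:fekete} yields $(1-\chi)\log2\ge(A-\log9)/n$ for small $\gamma$. Letting $\gamma\to0$ and then $A\to\infty$, we obtain $(1-\chi)\log2\ge(1-o(1))\gamma\rho$, which is the desired inequality.

\subsection{An exploration along one column}
Say that an $(n-t)$-box has \emph{depth} $t$. We attach auxiliary independent Gaussians to the dyadic boxes of depth greater than $n$. Fix $x\in[0,2N)$, and consider only boxes whose horizontal projection contains $x$. Start with the box $B_0\subset V_N^2$ of depth $t_0=0$.

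Given $B_i$ of depth $t_i$, let $\ell_i$ be its horizontal midline. Let $A_u^+$ and $A_u^-$ be the sums of the Gaussians of depths $t_i+1,\dots,t_i+u$ whose boxes touch $\ell_i$ from above and from below. Put $\Delta_u=A_u^+-A_u^-$ and
\[
\tau_i=\min\{u:|\Delta_u|\ge\sqrt{2m}\}.
\]
Let $B_{i+1}$ be the box of depth $t_{i+1}=t_i+\tau_i+m$ that touches $\ell_i$ on the side with the smaller sum at time $\tau_i$.

The boxes $B_i$ are nested, so they select one box at every depth. Let $S_t$ be the sum of the selected Gaussians of depths $1,\dots,t$. The pairs $(t_{i+1}-t_i,\,S_{t_{i+1}}-S_{t_i})$ are independent and identically distributed.

Write $\tau=\tau_0$. In any $m$ steps, the walk $\Delta$ leaves $(-\sqrt{2m},\sqrt{2m})$ with probability bounded below, so $\E\tau^2=O(m^2)$. The fourth moment of its last step is at most $12\,\E\tau=O(m)$. Wald's identity therefore gives $2\E\tau=\E\Delta_\tau^2=(2+o(1))m$. Hence $\nu:=\E t_1=(2+o(1))m$. Also,
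\[
S_{t_1}=\tfrac12(A^+_\tau+A^-_\tau)-\tfrac12|\Delta_\tau|+(\text{a sum of $m$ fresh Gaussians}),
\]
and the walk $A^++A^-$ is independent of $\Delta$. So $S_{t_1}$ has mean at most $-\sqrt{m/2}$ and variance $O(m)$.

Take $J=\lfloor(1-m^{-2})n/\nu\rfloor$. By Chebyshev's inequality, outside an event of probability $O(m^5/n)$,
\begin{equation}\label{eq:lln}
m\le n-t_J\le2n/m^2,\qquad S_{t_J}\le-J\sqrt{m/2}+n/m=-(1+o(1))\rho n.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:upper}}
For each dyadic interval $I\subset[0,2N)$ of length $2^m$, run the exploration at its left endpoint. Let $y_I$ be the row of the selected cell. Our crossing follows row $y_I$ over $I$, and consecutive rows are joined by vertical segments.

Suppose that two consecutive intervals lie in a common dyadic interval of length $2^{n-d}$ and in no shorter one, where $0\le d<n-m$. Their explorations agree through depth $d$. Let $i$ be the first index with $t_i+\tau_i>d$. The line $\ell_i$ is the same in both explorations, and both boxes $B_{i+1}$ touch it and have depth greater than $d+m$. Hence the two rows differ by at most $2^{n-d-m}$. There are $2^{d+1}$ such pairs. At the junction of the two halves of $V_N^2$, the rows differ by at most $2^{n-m}$, since $\ell_0$ has the same height in both. So the vertical segments add at most $(2n+1)2^{-m}N$ cells.

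On $\mathcal E_n$, every weight is at most $e^{4\gamma n}=e^{O(\sqrt m)}$. By the choice of $m$, the added cells have total weight $o(N)$.

Now consider a cell $z$ in row $y_I$ over $I$. If \eqref{eq:lln} and $\mathcal E_n$ hold, then $\phi_{n-t_J,n}(z)=S_{t_J}$ and $\phi_{n-t_J}(z)\le6n/m$. So $z$ has weight at most $e^{-A+o(1)}$. The failure of \eqref{eq:lln} on $\mathcal E_n$ adds $O(m^5/n)e^{O(\sqrt m)}=o(1)$ to its expected weight.

Finally, the crossing has at most $3N$ cells. By Cauchy--Schwarz, $\mathcal E_n^c$ contributes at most $3Ne^{-3n}(2\cdot4^ne^{2\gamma^2n})^{1/2}=o(N)$. \qed

\section{The matching lower bound on distances}\label{sec:lower}
Fix $\ep\in(0,1/10)$. In this section, constants depend only on $\ep$, and $\gamma$ is small in terms of $\ep$. Put
\[
p=1+\ep,\quad m=\lceil\log_2(1/\gamma)\rceil,\quad L=m^4,\quad m_1=\lfloor(1-4\ep)m\rfloor,\quad\rho=(8m_1)^{-1/2}.
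\]
We will prove that
\begin{equation}\label{eq:goal}
(1-\chi)\log2\le\gamma(\rho+C/m).
\end{equation}
Letting $\gamma\to0$ and then $\ep\to0$ completes the proof of Theorem~\ref{thm:small}.

\subsection{Reduction to one block of scales}
A \emph{piece of rank $k$} is a path stopped when it first reaches $\ell^\infty$-distance $2^{kL}$ from its starting cell. Let $|\sigma|$ be the $\ell^p$-norm of the displacement of a piece $\sigma$. We use this norm because it is strictly convex and, near the axes, close to the $\ell^1$-norm.

A piece $\sigma$ of rank $k\ge1$ splits into successive pieces $\sigma_1,\sigma_2,\dots$ of rank $k-1$, its \emph{children}, followed by a remainder too short to contain another child. Let $\mu_i$ be the maximum of $-\phi_{(k-1)L,kL}$ on $\sigma_i$, and define
\[
Z(\sigma)=\frac{\sum_i|\sigma_i|\mu_i}{\sum_i|\sigma_i|}-\frac1\gamma\log\frac{\sum_i|\sigma_i|}{|\sigma|}\,.
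\]

\begin{proposition}\label{prop:block}
For each $kL$-box $Q$ there is a variable $Y(Q)$, depending only on the Gaussians of levels in $[(k-1)L,kL)$, such that $\E e^{Y(Q)^2/4}\le2^{CL}$ and every piece $\sigma$ of rank $k$ starting in $Q$ satisfies
\[
Z(\sigma)\le\rho L+C\big(L+Y(Q)^2\big)/m.
\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:goal}, given Proposition~\ref{prop:block}]
Set $S(\sigma)=0$ in rank $0$, and $S(\sigma)=Z(\sigma)+\max_iS(\sigma_i)$ in higher ranks. By induction and Jensen's inequality, a piece of rank $k$, without its last cell, has $\phi_{kL}$-weight at least $|\sigma|e^{-\gamma S(\sigma)}$.

Let $n=KL$. A crossing of $V_N^2$ begins with a piece $\sigma$ of rank $K$, and $S(\sigma)$ is a sum of $Z$ along a chain of nested pieces. These pieces start in boxes $Q_K=V_N,Q_{K-1},\dots,Q_1$ with $Q_{k-1}\subset3Q_k$. There are at most $(9\cdot4^L)^K$ such sequences of boxes, and along each one the variables $Y(Q_k)$ are independent. By a Chernoff bound and a union bound, with probability tending to one as $K\to\infty$, all of them satisfy $\sum_kY(Q_k)^2\le CLK$. Then $H_n\ge2^ne^{-\gamma n(\rho+C/m)}$, and Lemma~\ref{lem:chi} gives \eqref{eq:goal}.
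\end{proof}

\subsection{A potential function}
Rescale so that $Q=[0,1)^2$. For $1\le j\le L$, let $\xi_j(x,y)$ be minus the Gaussian of the box of side $2^{-j}$ containing $(x,y)$. Let $\mathcal G_j$ be the $\sigma$-field generated by $\xi_1,\dots,\xi_j$. Put $r=\lfloor\ep m/4\rfloor$. Let $j_0$ and $j_1$ be the smallest and largest multiples of $r$ in $[2m,L-2m]$, and put $\psi_j=\sum_{j_0<i\le j}\xi_i$.

The \emph{depth} $d(y)$ of a dyadic rational $y$ is the least $d\ge0$ with $y\in2^{-d}\Z$. Write $\psi_j^\pm$ for the values of $\psi_j$ just above and just below $(x,y)$. They involve the same boxes when $d(y)>j$. With $u_*=\sqrt{2m_1}$, define
\[
\Psi(u)=\begin{cases}u^2/(4u_*)+u_*/4,&|u|\le u_*,\\ |u|/2,&|u|>u_*.\end{cases}
\]
Then $\Psi(u)\ge|u|/2$, $|\Psi'|\le1/2$, $\Psi''\le\rho$ and $\Psi(0)=\rho m_1$. For $j\ge j_0$, the potential is
\[
\Phi_j(x,y)=\tfrac12(\psi_j^++\psi_j^-)+\Psi(\psi_j^+-\psi_j^-)-\rho\min\big\{(d(y)-1-j)_+,\,m_1\big\}.
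\]

\begin{lemma}\label{lem:potential}
\begin{enumerate}[(a)]
\item We have $\Phi_j\ge\max(\psi_j^+,\psi_j^-)$. If $d(y)>j+m_1$, then $\Phi_j=\psi_j$.
\item For fixed $(x,y)$, we have $\E[\Phi_{j+1}\mid\mathcal G_j]\le\Phi_j+\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $d(y)\le j$, the last term vanishes and we use $\Psi(u)\ge|u|/2$. Otherwise $\psi_j^+=\psi_j^-$ and we use $\Psi(0)=\rho m_1$.

(b) The first term is a martingale. If $d(y)\le j+1$, the last term vanishes at both times. The difference $\psi^+-\psi^-$ then receives an independent centered increment of variance $2$, and we use $\Psi''\le\rho$. Otherwise the difference stays zero, and the last term changes by at most $\rho$.
\end{proof}

Let $Y=Y(Q)$ be the largest absolute value of the following variables and of their analogues under the eight symmetries of $Q$. In (ii) and (iii), $I\subset[-2,3]$ is a dyadic interval of length $2^{r-j}$.
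\begin{enumerate}[(i)]
\item The values of $\xi_1,\dots,\xi_L$ on $5Q$.
\item $2^{r/2}|I|^{-1}\int_I\xi_j(x,\hat sx+b)\,dx$, for $j_0<j\le j_1$ and $\hat s,b\in2^{-2L}\Z\cap[-10,10]$.
\item $2^{(r-1)/2}|I|^{-1}\int_I\big(\Phi_{j+r}(x,y)-\E[\Phi_{j+r}(x,y)\mid\mathcal G_j]\big)\,dx$, for $j_0\le j<j_1$ and $y\in2^{-L}\Z\cap[-2,3]$.
\end{enumerate}
There are at most $2^{CL}$ variables. Those in (i) and (ii) are centered Gaussians of variance at most one; in (ii), no box covers more than a fraction $2^{-r}$ of $I$. The average in (iii) involves at most $2\cdot2^{i-j+r}$ Gaussians from $\xi_i$ for each $i>j$, and its partial derivative in each is at most $2^{-(i-j+r)}$ in absolute value. So, given $\mathcal G_j$, the variable in (iii) is centered and $1$-Lipschitz. Every variable thus has tails at most $2e^{-u^2/2}$, and $\E e^{Y^2/4}\le2^{CL}$.

\subsection{Proof of Proposition~\ref{prop:block}}
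Let $\Gamma(t)=(x(t),y(t))$, $0\le t\le1$, be the polygon through the endpoints of the children of $\sigma$, run at constant $\ell^p$-speed. Let $v=\Gamma(1)-\Gamma(0)$, so that $1-2^{-L}\le\|v\|_\infty\le1$. Let $\lambda\ge1$ be the ratio of the $\ell^p$-length of $\Gamma$ to $\|v\|_p$. Put $\eta=2^{1-L}$, and let $\bar\psi(z)$ be the supremum of $\xi_1+\dots+\xi_L$ over the points off the grid lines within $\ell^\infty$-distance $\eta$ of $z$. The remainder of $\sigma$ has displacement less than $2^{-L}$, so
\begin{equation}\label{eq:Z}
Z(\sigma)\le\int_0^1\bar\psi(\Gamma(t))\,dt-\gamma^{-1}\log\lambda+1.
\end{equation}
Put $\theta=\gamma^{1-\ep}$. If $\lambda\ge1+\theta$, then
\[
Z(\sigma)\le LY-\gamma^{-\ep}/2+1\le L^2\gamma^\ep Y^2/2+1,
\]
which suffices. Assume from now on that $\lambda<1+\theta$. Since $2mY\le(L+Y^2)/m$, it is enough to bound the integral in \eqref{eq:Z} by $\rho L+Cm(Y+1)$.

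\smallskip
\noindent\emph{Reduction to a graph.} By symmetry, let $v=(\alpha,s\alpha)$ with $\frac12\le\alpha\le1$ and $0\le s\le1$. Constant speed gives
\[
\Big(\int|x'|^p-\alpha^p\Big)+\Big(\int|y'|^p-(s\alpha)^p\Big)=(\lambda^p-1)\|v\|_p^p\le C\theta,
\]
and both brackets are nonnegative. Let $f$ be $x'$ or $y'$. Let $\bar f\ge0$ be its mean, and put $U=\int|f-\bar f|$. Taylor's formula gives $\int(f-\bar f)^2(\bar f+|f-\bar f|)^{p-2}\le C\theta$. By Cauchy--Schwarz and concavity, $U^2\le C\theta(\bar f+U)^{2-p}$. Hence $U\le C(\theta^{1/p}+\theta^{1/2}\bar f^{\,1-p/2})$, and therefore
\[
\int|x'-\alpha|\le C\theta^{1/2},\qquad\int|y'-sx'|\le V:=C\big(\theta^{1/p}+\theta^{1/2}s^{1-p/2}\big).
\]

For $x\in I_0=[x(0),x(1)]$, let $t(x)$ be the first time at which $\Gamma$ has abscissa $x$, and put $F(x)=y(t(x))$. Since $t(\cdot)$ is increasing, $F(x)-sx$ has total variation at most $V$. The image of the uniform law on $I_0$ under $t(\cdot)$ has density at most $(x')_+/\alpha$. So it is within $C\theta^{1/2}$ of Lebesgue measure on $[0,1]$ in total variation.

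Let $I_*$ be the union of the dyadic intervals of length $2^{-m}$ contained in $I_0$. There are $O(m)$ indices $j$ outside $(j_0,j_1]$, and each contributes at most $Y$ to $\bar\psi$. The points of $I_0$ that lie outside $I_*$ or within $\eta$ of $2^{-j_1}\Z$ have measure $O(2^{-m})$. Since $L(\theta^{1/2}+2^{-m})\le1$, we conclude that
\begin{equation}\label{eq:graph}
\int_0^1\bar\psi(\Gamma(t))\,dt\le\frac{\mathcal I}\alpha+CmY,\qquad\text{where}\quad\mathcal I=\int_{I_*}\ \sup_{|y-F(x)|\le\eta}\psi_{j_1}(x,y)\,dx.
\end{equation}
Here too the supremum is over points off the grid lines.

\medskip
\noindent{\bf Case 1:} $s\ge\gamma^{1-3\ep}$.

In this case $V\le C\gamma^{\ep/2}s$. Fix $j\in(j_0,j_1]$, and split $I_*$ into dyadic intervals $I$ of length $2^{r-j}$. On each $I$, choose $\hat s,b$ as in (ii), with $|\hat s-s|\le2^{-2L}$, such that every $y$ within $\eta$ of $F(x)$ satisfies
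\[
|y-\hat sx-b|\le\omega_I:=\osc_I(F(x)-sx)+2\eta.
\]
Then $\xi_j(x,y)=\xi_j(x,\hat sx+b)$ unless $\hat sx+b$ is within $\omega_I$ of $2^{-j}\Z$. The exceptional $x\in I$ have measure at most $C2^r\omega_I/s$. Summed over $I$, this is at most
\[
C(2^rV+2^j\eta)/s\le C\gamma^{\ep/4}.
\]
By (i) and (ii), the index $j$ contributes at most $C(\gamma^{\ep/4}+2^{-r/2})Y$ to $\mathcal I$. Summing over $j$ gives $\mathcal I\le Y$ for small $\gamma$.

\medskip
\noindent{\bf Case 2:} $s<\gamma^{1-3\ep}$.

Now $F$ has total variation at most $s+V\le C\gamma^{1-3\ep}$. For $j\in\{j_0,j_0+r,\dots,j_1\}$ and $x\in I_*$, let $I_j(x)$ be the dyadic interval of length $2^{r-j}$ containing $x$. Let $J_j(x)$ be the closed convex hull of $F(I_j(x))$, enlarged by $\eta$ at both ends. Let $y_j(x)$ be the point of least depth in $J_j(x)$. It is unique, has depth at most $L$, and is constant on $I_j(x)$.

Call $I_j(x)$ \emph{narrow} if $|J_j(x)|<2^{-j-r-m_1}$. Otherwise $F$ oscillates by at least $2^{-j-r-m_1-1}$ on it. So, for each $j$, the intervals that are not narrow have total length at most
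\[
C\gamma^{1-3\ep}2^{2r+m_1}\le C\gamma^{\ep/2}.
\]
On these intervals we use only the bound $|\Phi|\le C(LY+m)$.

If $I_j(x)$ is narrow, every dyadic point of $J_j(x)$ other than $y_j(x)$ has depth greater than $j+r+m_1$. Since $J_{j+r}(x)\subset J_j(x)$, Lemma~\ref{lem:potential}(a) shows that, for $j<j_1$,
\[
\Phi_{j+r}(x,y_{j+r}(x))\le\Phi_{j+r}(x,y_j(x)).
\]
Indeed, if the two points differ, the left side is one of the values $\psi^\pm_{j+r}$ at $(x,y_j(x))$. For the same reason, the supremum in \eqref{eq:graph} is at most $\Phi_{j_1}(x,y_{j_1}(x))$ when $I_{j_1}(x)$ is narrow.

Lemma~\ref{lem:potential}(b) and (iii) show that on each interval $I$ of length $2^{r-j}$,
\[
\int_I\Phi_{j+r}(x,y)\,dx\le\int_I\Phi_j(x,y)\,dx+|I|\big(\rho r+C2^{-r/2}Y\big).
\]
This holds simultaneously for all $y$ in (iii), so we may use it with the random value $y=y_j$. We sum over $I$ and $j$, starting from $\Phi_{j_0}\le\Psi(0)\le m$, and obtain
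\[
\mathcal I\le\alpha(\rho L+m)+CL\big(2^{-r/2}Y+\gamma^{\ep/2}(LY+m)\big)\le\alpha\rho L+C(m+Y).
\]
In both cases \eqref{eq:graph} gives the required bound. This proves Proposition~\ref{prop:block}, and with it Theorem~\ref{thm:small}. \qed

\end{document}
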